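\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\ud}{\,\mathrm{d}}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cO{\mathcal O}
\def\eps{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem{Remark}[Theorem]{Remark}

\title{Unique continuation for HJB equations in infinite dimension and the bang-bang principle for stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Semilinear Kolmogorov and Hamilton-Jacobi-Bellman equations, with a symmetric Ornstein-Uhlenbeck principal part, are studied on a connected open subset of a Hilbert space. It is proved that at each time a solution either vanishes identically or has a nonzero leading Taylor polynomial at every point. The lower order coefficients are only measurable, and the drift need not take values in the image of the noise. Nodal and critical sets are therefore negligible; for cylindrical noise they lie on countably many Lipschitz hypersurfaces.

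This is used to show that optimal controls are unique and bang-bang for a class of problems with hard constraints and nonconvex terminal cost. Neumann boundary control of the stochastic heat equation is treated as an example.
\end{abstract}

\bigskip

{\bf KEY WORDS AND PHRASES:} Unique continuation in infinite dimension; Nodal sets; Stochastic optimal control in Hilbert spaces; Bang-bang principle; Boundary control.

\medskip

{\bf 2020 AMS MATH CLASSIFICATION:} 35R15, 35B60, 93E20, 49K30

\section{Introduction}

Our aim is to establish strong unique continuation for semilinear Hamilton-Jacobi-Bellman (HJB) equations in Hilbert spaces, and to use it to determine optimal controls in problems where a verification theorem alone does not determine them.

A verification theorem says that a control is optimal when it minimizes the current value Hamiltonian along its own trajectory. Such theorems are now available for rather irregular solutions of the HJB equation. Fabbri and Russo \cite{FR} prove one for strong solutions, through a Fukushima decomposition. Federico and Gozzi \cite{FG} prove one for mild solutions, which covers boundary control; see \cite{FGS} for the general theory. These results give an optimal synthesis only as far as the minimization selects a control. If the control enters linearly and is subject to a hard constraint, the minimization selects nothing on the \emph{switching set}, where the relevant component of the gradient of the value function vanishes. One must then know whether the trajectory can spend a positive time in that set. This is a question of unique continuation.

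\smallskip

We consider operators of the form
\[
\mathscr L_0u=\partial_tu+\langle Ax,Du\rangle+\tfrac12\mathrm{Tr}\,[G^2D^2u],
\]
where $A$ and $G$ are commuting self-adjoint operators, and we write $\nabla=GD$. There are two main results.
\begin{itemize}
\item[(i)] Suppose that $|\mathscr L_0u|\le M(|u|+\|\nabla u\|)$ on a connected open set, with $M$ locally bounded. Then either $u(t,\cdot)\equiv0$, or at \emph{every} point
\[
u(t,x+Gh)=\Pi(h)+o(|h|^m)
\]
with a nonzero homogeneous polynomial $\Pi$ of finite degree $m$ (Theorem \ref{th:main}). The norm $\|\cdot\|$ is stronger than that of $D((-A)^{1/4})$. In particular the ``structural condition'', by which the drift acts within the image of the noise, is not required.
\item[(ii)] For problems with a bounded continuous terminal cost, under a controllability or strict convexity assumption on the control set, the switching set is negligible. The optimal control is then unique in law, is a feedback, and takes extreme values (Theorem \ref{th:ver}). For unbounded control operators one has to leave out a possible initial time interval on which the value function is constant.
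\end{itemize}

The proof of (i) runs as follows. We evaluate $u$ along the Ornstein-Uhlenbeck process issued from $x$ and expand the result in Hermite polynomials. The coefficients solve a diagonal system of differential equations whose rescaled rates increase with time, however unbounded $A$ is. This gives a bound on a frequency function. The drift is allowed to be so strong that the frequency obeys only a superlinear differential inequality. With the exponent $1/4$ this inequality is still effective for frequencies up to $c/s$ at time scale $s$. Beyond that threshold the Cameron-Martin formula forces $u$ to vanish near $x$. Neither cut-off functions nor compactness of blow-ups are used, since in general they are not available here.

\medskip

We now compare these results with earlier work. In finite dimension, expansions as in (i) go back to Bers \cite{Bers}. For parabolic equations, strong unique continuation is due to Poon \cite{Poon}, Chen \cite{Chen}, Escauriaza and Fern\'andez \cite{EF}, and Alessandrini and Vessella \cite{AV}; nodal sets are studied in \cite{HL,HJ}. Our frequency is that of Poon, and we differentiate it as one does the Dirichlet quotients of \cite{BT}. The use of Hermite asymptotics comes from \cite{Chen}. The closest recent papers are those of Sun and Wang \cite{SW}, who treat the Ornstein-Uhlenbeck operator on $\R^n$, and of Bourguin and Schwarz \cite{BS}, who combine unique continuation and backward uniqueness to show that the critical set of a semilinear equation on $\R^n$ is null. All these results are finite dimensional. We are not aware of a previous local unique continuation theorem for such equations in infinitely many variables.

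The deterministic bang-bang principle, and the argument by analyticity of the switching function, are classical; see \cite{LaSalle} and, for parabolic boundary control, \cite{GS}. For stochastic equations, bang-bang properties have been obtained for time optimal problems in \cite{LYZ} and, conditionally, from the maximum principle in \cite{CD}.

Our setting is narrower than that of \cite{FR} in one respect: the noise is additive and the linear part is symmetric. We do not know whether the exponent $1/4$ is optimal.

\medskip

Section \ref{sec:prel} collects the Gaussian tools and the frequency lemma. Section \ref{sec:HJB} describes the control problem and the HJB equation, and contains the unique continuation theorem. Section \ref{sec:ver} proves the verification theorem with the bang-bang principle. Section \ref{sec:ex} deals with boundary control.

\section{Preliminary definitions and results}
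\label{sec:prel}

Fix $T>0$ and a real separable Hilbert space $H$.

\begin{Hypothesis}\label{hp:AG}
There are an orthonormal basis $(e_k)$ of $H$, numbers $\lambda_k\ge0$ and a bounded sequence $\gamma_k>0$ such that $Ae_k=-\lambda_ke_k$, $Ge_k=\gamma_ke_k$, and $\sum_k\gamma_k^2(1+\lambda_k)^{\eta-1}<\infty$ for some $\eta>0$.
\end{Hypothesis}

This is assumed throughout. It covers heat equations with white or coloured noise, and also the case $A=0$. Let $W=\sum_kW^ke_k$ be a cylindrical Wiener process and put
\[
\xi_k(s)=\int_0^se^{\lambda_kr}\ud W^k_r,\qquad
\tau_k(s)=\E\,\xi_k(s)^2=\int_0^se^{2\lambda_kr}\ud r\ge s(1+\lambda_ks).
\]
The Ornstein-Uhlenbeck process
\[
Z^x_s=e^{sA}x+\sum_k\gamma_ke^{-\lambda_ks}\xi_k(s)e_k
\]
has continuous paths (\cite{DPZ}, Theorem 5.11) and is strong Markov. For $s>0$ its law has full support. For a bounded Borel function $\phi$ we set
\[
P_s\phi(x)=\E\,\phi(Z_s^x),\qquad [\phi]_{x,s,p}=(\E|\phi(Z^x_s)|^p)^{1/p},
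\]
and we omit $p$ when $p=2$. The \emph{$G$-gradient} $\nabla\phi(x)\in H$, when it exists, is defined by $\langle\nabla\phi(x),h\rangle=\frac{d}{d\theta}\phi(x+\theta Gh)|_{\theta=0}$ for all $h\in H$.

We identify vectors with their sequences of coordinates. For $j\ge0$ let $\Delta_j$ be the projection on the coordinates with $2^j\le1+\lambda_k<2^{j+1}$. We denote by $U\subseteq H$ the separable Banach space with the first norm below, and by $U^*\supseteq H$ its dual, which carries the second:
\[
\|q\|=\sum_j2^{j/4}|\Delta_jq|,\qquad \|\beta\|_*=\sup_j2^{-j/4}|\Delta_j\beta|.
\]
Put $|q|_1^2=\sum_k(1+\lambda_k)q_k^2$. Since $|\Delta_jq|\le\min(|q|,2^{-j/2}|q|_1)$, we have
\begin{equation}\label{eq:agmon}
|q|\le\|q\|\le C|q|^{1/2}|q|_1^{1/2}.
\end{equation}
Moreover $|e^{sA}\beta|\le Cs^{-1/4}\|\beta\|_*$ for $0<s\le T$.

\begin{Lemma}\label{lm:smooth}
Let $\phi$ be bounded and Borel, $0<s\le T$ and $h\in H$. Then
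\begin{gather}
s^{1/2}|\nabla P_s\phi(x)|+s^{3/4}\|\nabla P_s\phi(x)\|\le C[\phi]_{x,s,4/3},\label{eq:smooth}\\
[\phi]_{x+Gh,s,4/3}\le e^{|h|^2/s}[\phi]_{x,s}.\label{eq:shift}
\end{gather}
If $\phi$ is continuous, $(s,x)\mapsto\nabla P_s\phi(x)$ is continuous from $]0,T]\times H$ to $U$.
\end{Lemma}
\begin{proof}
Replacing $x$ by $x+Gh$ amounts to replacing $\xi_k(s)$ by $\xi_k(s)+h_k$. The Gaussian variable $\ell_s(h)=\sum_kh_k\xi_k(s)/\tau_k(s)$ has variance $\sum_kh_k^2/\tau_k(s)\le|h|^2/s$. By the Cameron-Martin formula,
\begin{equation}\label{eq:CM}
P_s\phi(x+Gh)=\E\big[\phi(Z^x_s)\exp\big(\ell_s(h)-\tfrac12\E\ell_s(h)^2\big)\big].
\end{equation}
Applied to $|\phi|^{4/3}$, with H\"older's inequality, this gives \eqref{eq:shift}. Differentiating gives $\langle\nabla P_s\phi(x),h\rangle=\E[\phi(Z_s^x)\ell_s(h)]$. The lower bound on $\tau_k$ then shows that $s^{1/2}|\nabla P_s\phi(x)|+s|\nabla P_s\phi(x)|_1\le C[\phi]_{x,s,4/3}$, and \eqref{eq:smooth} follows from \eqref{eq:agmon}.

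Finally $\tau_k'/\tau_k^2\le s^{-2}$, so that $\E|\ell_s(h)-\ell_r(h)|^2\le|h|^2|s^{-1}-r^{-1}|$. This yields continuity with values in $H$, hence in $U$ by \eqref{eq:agmon}.
\end{proof}

The letter $\alpha$ denotes a finitely supported multi-index. For a family $\pi=(\pi_\alpha)$, $|\pi|$ is its $\ell^2$ norm and $\pi^{(j)}$ its restriction to $|\alpha|=j$.

\begin{Definition}
A {\bf Hilbert-Schmidt polynomial} of degree $m$ is a function $\Pi(h)=\sum_{|\alpha|=m}\pi_\alpha h^\alpha/\sqrt{\alpha!}$ on $H$, with $|\pi|<\infty$.
\end{Definition}

Here $\sqrt{m!}\,\Pi(h)$ is the scalar product of $h^{\otimes m}$ with a symmetric tensor of norm $|\pi|$. Therefore
\begin{equation}\label{eq:poly}
|\Pi(h)|+|h|\,|D\Pi(h)|\le(1+m)|\pi|\,|h|^m/\sqrt{m!}.
\end{equation}

Let $\mathsf H_\alpha(s)$ be the orthonormal Hermite polynomials in the variables $\xi_k(s)/\sqrt{\tau_k(s)}$. Given $x\in H$, set
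\[
c_\alpha(\phi,s)=\E[\phi(Z^x_s)\mathsf H_\alpha(s)],\qquad
\nu_\alpha(s)=s\frac{d}{ds}\log\tau(s)^\alpha=\sum_k\alpha_k\vartheta(2\lambda_ks),
\]
where $\vartheta(z)=z/(1-e^{-z})$. The function $\vartheta$ is increasing and $\vartheta(z)\ge\max(1,z)$. Hence $\nu_\alpha$ is \emph{nondecreasing} and $\nu_\alpha\ge|\alpha|$. For a family $c(s)=(c_\alpha(s))$ we write
\[
E_i(s)=\sum_\alpha\nu_\alpha(s)^ic_\alpha(s)^2,\qquad i=0,1,2.
\]

\begin{Lemma}\label{lm:hermite}
Let $\phi$ and $f$ be bounded Borel functions.
\begin{itemize}
\item[(i)] $P_s\phi(x+Gh)=\sum_\alpha c_\alpha(\phi,s)\tau(s)^{-\alpha/2}h^\alpha/\sqrt{\alpha!}$.
\item[(ii)] Suppose that $\phi$ has a bounded $G$-gradient and let $c=c(\phi,s)$. Then $\E|\nabla\phi(Z^x_s)|^2=E_1/s$. If $s\le1$, then $\E\|\nabla\phi(Z^x_s)\|^2\le Cs^{-3/2}\sqrt{E_1E_2}$, with an absolute constant $C$.
\item[(iii)] Let $w(s)=P_{r-s}\phi+\int_s^rP_{\sigma-s}f(\sigma)\ud\sigma$. Then $c_\alpha(s)=c_\alpha(w(s),s)$ is locally absolutely continuous on $]0,r]$ and, with $f_\alpha(s)=c_\alpha(f(s),s)$,
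\begin{equation}\label{eq:ode}
c_\alpha'=\frac{\nu_\alpha}{2s}c_\alpha-f_\alpha.
\end{equation}
\end{itemize}
\end{Lemma}
\begin{proof}
For (i), expand the exponential in \eqref{eq:CM} in Hermite polynomials.

For (ii), Gaussian integration by parts in the $k$-th variable gives
\[
\E\langle\nabla\phi(Z^x_s),e_k\rangle^2=s^{-1}\vartheta(2\lambda_ks)\sum_\alpha\alpha_kc_\alpha^2.
\]
Summing over $k$ gives the identity. For $s\le1$ we have $1+\lambda_k\le2\vartheta(2\lambda_ks)/s$, and also $\sum_k\alpha_k\vartheta(2\lambda_ks)^2\le\nu_\alpha^2$. Thus $\E|\nabla\phi(Z_s^x)|_1^2\le2E_2/s^2$, and we conclude by \eqref{eq:agmon}.

For (iii), the process $\tau(s)^{\alpha/2}\mathsf H_\alpha(s)$ is a martingale. The Markov property then gives $(\tau^{-\alpha/2}c_\alpha)'=-\tau^{-\alpha/2}f_\alpha$, which is \eqref{eq:ode}.
\end{proof}

The next lemma is the core of the argument.

\begin{Lemma}\label{lm:freq}
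Let $c,f\colon]0,r]\to\ell^2$ satisfy \eqref{eq:ode}. Suppose that $|c|$ is bounded, and that $E_1$ and $|f|$ are bounded on compact subsets of $]0,r]$. Let $K>0$.
\begin{itemize}
\item[(i)] If $|f|^2\le K(E_0+E_1/s)$ and $c(r)\ne0$, then $|c(s)|\ge s^n$ for some $n$ and all small $s$.
\item[(ii)] There is $\delta=\delta(K)>0$ with the following property. Suppose that $r\le1$ and that, on $]0,r]$,
\[
|f|^2\le K\big(E_0+s^{-3/2}\sqrt{E_1E_2}\big),\qquad E_0\ge e^{-\delta/s}.
\]
Put $d_\alpha=\tau^{-\alpha/2}c_\alpha$. Then there are an integer $m\ge0$ and a nonzero $\pi\in\ell^2$, supported on $|\alpha|=m$, such that for every $\eps>0$ and $j\le m$, as $s\to0$,
\begin{equation}\label{eq:asym}
|c(s)|=O(s^{m/2-\eps}),\qquad |d^{(j)}(s)-\pi^{(j)}|=O(s^{(m-j)/2+1/4-\eps}).
\end{equation}
\end{itemize}
\end{Lemma}
\begin{proof}
\emph{Step 1: the frequency.} Where $E_0>0$, define
\[
N=1+E_1/E_0,\qquad R=E_2/E_0-(E_1/E_0)^2\in[0,\infty].
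\]
By \eqref{eq:ode}, $E_0$ is locally Lipschitz and
\begin{equation}\label{eq:log}
\Big|(\log E_0)'-\frac{N-1}s\Big|\le\frac{2|f|}{|c|}.
\end{equation}
A hat will denote the same quantities with the sums restricted to a finite set of multi-indices. As this set increases, $\hat E_0\to E_0$ locally uniformly, by Dini's theorem. Using $\nu_\alpha'\ge0$ and $\sum(\nu_\alpha+1-\hat N)c_\alpha^2=0$, we get
\begin{equation}\label{eq:Nprime}
\hat N'\ge\frac2{\hat E_0}\sum(\nu_\alpha+1-\hat N)c_\alpha c_\alpha'
\ge\frac{\hat R}s-2|f|\sqrt{\frac{\hat R}{\hat E_0}}
\ge\frac{\hat R}{2s}-\frac{2s|f|^2}{\hat E_0}.
\end{equation}

In case (i), let $]s_0,r]$ be the largest interval on which $E_0>0$. Integrating \eqref{eq:Nprime} and passing to the limit gives $N(s)\le N(r)+2K\int_s^r(\sigma+N(\sigma))\ud\sigma$ there. So $N$ is bounded, and $(\log E_0)'\le C/s$ by \eqref{eq:log}. Hence $s_0=0$ and (i) follows.

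\emph{Step 2: the frequency is bounded in case (ii).} The assumption gives
\begin{equation}\label{eq:fR}
|f|^2/E_0\le2K(N/s)^{3/2}(1+\sqrt R/N).
\end{equation}
By Young's inequality, with $K_1=4K+16K^2$,
\[
\frac{s|f|^2}{E_0}\le\frac R{8s}+\frac{K_1}2s^{-1/2}N^{3/2}.
\]
Multiply \eqref{eq:Nprime} by $\frac12\hat N^{-3/2}$, integrate, and pass to the limit, using Fatou's lemma for the term in $\hat R$. We find first that $R$ is locally integrable, and then that
\begin{equation}\label{eq:key}
N(s)^{-1/2}-N(\sigma)^{-1/2}\ge\int_s^\sigma\frac{R(z)}{8zN(z)^{3/2}}\ud z-K_1\sqrt\sigma,\qquad 0<s<\sigma\le r.
\end{equation}
Since $N\ge1$, the function $R/(sN^{3/2})$ is integrable on $]0,r]$, and so is $R/N^2$. By \eqref{eq:fR} and Young's inequality,
\[
\frac{2|f|}{|c|}\le\frac N{2s}+\omega,\qquad \omega:=C(1+R/N^2)\in L^1(0,r).
\]
Thus \eqref{eq:log} yields
\begin{equation}\label{eq:twosided}
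\frac{N}{2s}-\frac1s-\omega\le(\log E_0)'\le\frac{3N}{2s}+\omega.
\end{equation}
Choose $\delta=1/(16K_1^2)$. If we had $N(s)\ge1/(4K_1^2s)$ for all $s$, the left inequality would give $E_0\le Cs^{-1}e^{-2\delta/s}$, contrary to the assumption. Hence $N(\sigma)^{-1/2}>2K_1\sqrt\sigma$ for some $\sigma$. By \eqref{eq:key}, $N$ is bounded. Consequently, for some $n$ and all small $s$,
\begin{equation}\label{eq:conseq}
|c(s)|\ge s^n,\qquad |f|\le Cs^{-3/4}(1+R)|c|,\qquad\int_0^r\frac Rs\ud s<\infty.
\end{equation}

\emph{Step 3: the leading coefficients.} By \eqref{eq:conseq}, the number
\[
\mu=\sup\{\theta\ge0:|c(s)|=O(s^{\theta/2})\}
\]
is finite. Moreover, for $\theta<\mu+\frac12$ and $\eps>0$,
\begin{equation}\label{eq:intf}
\int_0^s\sigma^{-\theta/2}|f(\sigma)|\ud\sigma=O(s^{(\mu-\theta)/2+1/4-\eps}).
\end{equation}
Recall that $d_\alpha'=-\tau^{-\alpha/2}f_\alpha$ and $\tau_k(s)\ge s$. So for each integer $j\le\mu$, $d^{(j)}(s)$ has a limit $\pi^{(j)}$ in $\ell^2$, with an error bounded by \eqref{eq:intf} for $\theta=j$. As $|d^{(j)}(s)|\le s^{-j/2}|c(s)|$, this limit is zero for $j<\mu$. It remains to show that the limits are not all zero, for then $m=\mu$ is an integer and \eqref{eq:asym} holds.

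Suppose they are all zero, and choose $\theta$ with $\mu<\theta<\min(\mu+\frac12,\lfloor\mu\rfloor+1)$. Fix $s$ and $\alpha$.

If $\nu_\alpha(s)\le\theta$, then $|\alpha|\le\mu$ and $d_\alpha(0+)=0$. The monotonicity of $\nu_\alpha$ gives $\tau(s)^\alpha/\tau(\sigma)^\alpha\le(s/\sigma)^\theta$ for $\sigma\le s$, and we integrate $d'_\alpha$ from $0$ to $s$.

If $\nu_\alpha(s)>\theta$, the same inequality holds for $\sigma\ge s$, and we integrate from $s$ to $r$.

In both cases
\[
|c_\alpha(s)|\le s^{\theta/2}\Big(r^{-\theta/2}|c_\alpha(r)|+\int_0^r\sigma^{-\theta/2}|f_\alpha(\sigma)|\ud\sigma\Big).
\]
By Minkowski's inequality and \eqref{eq:intf}, $|c(s)|=O(s^{\theta/2})$. This contradicts $\theta>\mu$.
\end{proof}

We finally specify the small sets that will occur. For a unit vector $e$ and $\eps>0$, consider the truncated cone
\[
\Gamma(e,\eps)=\big\{h:0<|h|<\eps,\ \big|h/|h|-e\big|<\eps\big\}.
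\]

\begin{Definition}
A Borel set $S\subseteq H$ is {\bf sparse} if for every $x\in S$ there are $e$ and $\eps$ such that $x+G\Gamma(e,\eps)$ does not meet $S$.
\end{Definition}

\begin{Lemma}\label{lm:sparse}
If $S$ is sparse, then $P_s1_S\equiv0$ for all $s>0$. If $G=I$, then $S$ is contained in countably many graphs of Lipschitz functions over closed hyperplanes.
\end{Lemma}
\begin{proof}
Shrinking the cones, we may take $(e,\eps)$ in a countable family with $e$ finitely supported. Let $S_{e,\eps}$ be the set of $x\in S$ for which this pair works. Its complement in $S$ is the projection of a Borel set, so it is universally measurable. It meets each line parallel to $Ge$ in a countable set. Since $Z_s^x$ has independent nondegenerate Gaussian coordinates, Fubini's theorem gives $\P(Z_s^x\in S_{e,\eps})=0$.

If $G=I$, cut $S_{e,\eps}$ into countably many pieces of diameter less than $\eps$. The chords of a piece make an angle bounded away from zero with $\pm e$. So each piece is a Lipschitz graph over a subset of $e^\perp$, and the function extends to all of $e^\perp$.
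\end{proof}

\section{The control problem and the HJB equation}
\label{sec:HJB}

\subsection{The optimal control problem}

We consider the state equation
\begin{equation}\label{eq:state}
\left\{\begin{array}{l}
\ud X(s)=\big(AX(s)+G[b(s,X(s))+a(s)]\big)\ud s+G\ud W(s),\\[3pt]
X(t)=x,
\end{array}\right.
\end{equation}
where the control $a$ takes values in a nonempty set $\Lambda$.

\begin{Hypothesis}\label{hp:control}
The terminal cost $g\colon H\to\R$ is bounded, continuous and not constant. One of the following conditions holds.
\begin{itemize}
\item[(A)] $b\colon[0,T]\times H\to H$ is bounded and continuous. The set $\Lambda\subseteq H$ is closed, bounded and convex, and each nonzero continuous linear functional has only one minimum point on it (for instance, $\Lambda$ is a ball).
\item[(B)] $b=0$, and $\Lambda$ is the convex hull of finitely many points of $U^*$. For the direction $\beta$ of each edge of $\Lambda$, the vectors $e^{sA}\beta$, $s>0$, span a dense subspace of $H$.
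\end{itemize}
\end{Hypothesis}

Condition (B) is the usual general position condition of linear control theory. We use the weak formulation. An \emph{admissible control} consists of a filtered probability space, a cylindrical Wiener process, a progressively measurable $\Lambda$-valued process $a$, and a continuous adapted mild solution $X$ of \eqref{eq:state}. The cost and the value function are
\[
J(t,x;a)=\E\,g(X(T)),\qquad V(t,x)=\inf_aJ(t,x;a).
\]

\subsection{The HJB equation}

Put $F(q)=\min_{a\in\Lambda}\langle q,a\rangle$. This is a concave Lipschitz function on $U$, and the HJB equation is
\begin{equation}\label{eq:HJB}
\mathscr L_0v+\langle b,\nabla v\rangle+F(\nabla v)=0,\qquad v(T,\cdot)=g.
\end{equation}

We need a global and a local notion of solution. Let $r\le T$, let $\phi$ be bounded and Borel, and let $\Phi\colon[0,r]\times H\times U\to\R$ be Borel and $M$-Lipschitz in its last variable, with $\Phi(\cdot,\cdot,0)=0$.

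\begin{Definition}
A {\bf mild solution} with data $(\Phi,\phi)$ is a bounded Borel function $w$ on $[0,r]\times H$ such that $(r-s)^{3/4}\|\nabla w(s,x)\|$ is bounded and
\begin{equation}\label{eq:mild}
w(s)=P_{r-s}\phi+\int_s^rP_{\sigma-s}\big[\Phi(\sigma,\cdot,\nabla w(\sigma))\big]\ud\sigma.
\end{equation}
\end{Definition}

The following facts are standard; compare Chapter 4 of \cite{FGS}.

\begin{Lemma}\label{lm:mild}
There is a unique mild solution, and $|w|\le C(M,T)\sup|\phi|$. If $\phi_n\to\phi$ boundedly and pointwise, and $\Phi_n\to\Phi$ pointwise with the same $M$, then $w_n\to w$ pointwise. If $\phi$ and $\Phi$ are continuous, so are $w$ and $\nabla w\colon[0,r[\times H\to U$.
\end{Lemma}
\begin{proof}
Iterate \eqref{eq:mild}, starting from $P_{r-s}\phi$. By \eqref{eq:smooth} and induction, the gradient of the $n$-th difference of iterates is bounded in $U$ by $C^{n+1}(r-s)^{(n-3)/4}\sup|\phi|$, divided by the value of Euler's function at $(n+1)/4$. This gives existence and the bound, and the same iteration gives uniqueness. The last two statements hold for each iterate and its gradient, by Lemma \ref{lm:smooth} and dominated convergence. They pass to the limit because the convergence of the iterates is uniform.
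\end{proof}

Let now $\cO\subseteq H$ be open, and let $f$ be Borel and locally bounded on $[t,T[\times\cO$.

\begin{Definition}\label{def:local}
A continuous function $u$ on $[t,T[\times\cO$ is a {\bf local solution} of $\mathscr L_0u+f=0$ if the following holds. Let $B$ be an open ball and $[s,r]\times\overline B$ a subset of the domain on which $u$ and $f$ are bounded. Then for $y\in B$
\[
u(s,y)=\E\Big[u(s+\varrho,Z^y_\varrho)+\int_0^\varrho f(s+\sigma,Z^y_\sigma)\ud\sigma\Big],
\]
where $\varrho$ is the minimum of $r-s$ and the exit time of $Z^y$ from $B$.
\end{Definition}

\begin{Remark}
Classical solutions are local solutions by It\^o's formula. Continuous mild solutions are local solutions by the strong Markov property. The strong solutions of \cite{FR}, for additive noise, are local solutions too, because continuous local martingales are stable under ucp convergence.
\end{Remark}

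We now approximate a local solution by global ones. Translate time so that $t=0$, fix $x_0\in\cO$, and let $B_j$ be the open ball of centre $x_0$ and radius $j\rho$. Choose $\rho>0$ and then $r_0\le1$ so small that $[0,r_0]\times\overline{B_7}$ lies in the domain, $u$ and $f$ are bounded on it, and
\[
\sup_{s\le r_0}|e^{sA}x_0-x_0|\le\rho,\qquad \E\sup_{s\le r_0}|Z^0_s|\le\rho/2.
\]
The last choice is possible by path continuity and Fernique's theorem. Below, $C$ and $\kappa$ denote positive constants which may depend on $x_0,\rho,r_0$ and on the local bounds, but on no other variable. We may decrease $\kappa$ finitely many times.

The variance of $\langle Z^0_s,h\rangle$ is at most $s|Gh|^2$. The Gaussian concentration inequality for suprema (see \cite{Bog}) therefore gives
\begin{equation}\label{eq:exit}
\P(Z^y\text{ leaves }B_{j+2}\text{ by time }s)\le e^{-\kappa/s},\qquad y\in B_j,\ s\le r_0.
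\end{equation}
Let $\bar u$ and $\bar f$ equal $u$ and $f$ on $B_7$ and zero elsewhere. For $s\le r\le r_0$ put
\[
u_r(s)=P_{r-s}\bar u(r)+\int_s^rP_{\sigma-s}\bar f(\sigma)\ud\sigma.
\]

\begin{Lemma}\label{lm:local}
A local solution has a $G$-gradient, which is locally bounded in $U$. For $0\le s<r\le r_0$ and $y\in B_3$,
\begin{equation}\label{eq:local}
|u(s,y)-u_r(s,y)|+\|\nabla u(s,y)-\nabla u_r(s,y)\|\le Ce^{-\kappa/(r-s)}.
\end{equation}
\end{Lemma}
\begin{proof}
The numbers $u(s,y)$ and $u_r(s,y)$ are expectations of bounded variables that agree unless $Z^y$ leaves $B_7$. By \eqref{eq:exit}, the bound on $|u-u_r|$ holds for all $y\in B_5$.

With $r'=(s+r)/2$ we have $u_r(s)-u_{r'}(s)=P_{r'-s}[u_r(r')-\bar u(r')]$. The bracket is bounded, and it is at most $Ce^{-\kappa/(r-s)}$ on $B_5$. By \eqref{eq:smooth} and \eqref{eq:exit},
\[
\|\nabla u_r(s)-\nabla u_{r'}(s)\|\le Ce^{-\kappa/(r-s)}\quad\text{on }B_3.
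\]
Repeat with $r'$ in place of $r$, and so on. The functions converge to $u(s)$ and their gradients converge uniformly on $B_3$. Summing the bounds gives \eqref{eq:local}. Any point of the domain can play the role of $(0,x_0)$, so the first assertion follows.
\end{proof}

\subsection{Unique continuation for solutions of the HJB equation}

\begin{Theorem}\label{th:main}
Let $\cO\subseteq H$ be open and connected. Let $u$ be a local solution of $\mathscr L_0u+f=0$ on $[t,T[\times\cO$, and suppose that
\begin{equation}\label{eq:ineq}
|f|\le M\,(|u|+\|\nabla u\|)
\end{equation}
for a locally bounded function $M$. Then either $u(t,\cdot)\equiv0$ on $\cO$, or for every $x\in\cO$ there are an integer $m\ge0$ and a nonzero Hilbert-Schmidt polynomial $\Pi$ of degree $m$ such that, as $h\to0$ in $H$,
\begin{equation}\label{eq:taylor}
|u(t,x+Gh)-\Pi(h)|+|h|\,|\nabla u(t,x+Gh)-D\Pi(h)|=o(|h|^m).
\end{equation}
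In the second case the zero set of $u(t,\cdot)$ is sparse.
\end{Theorem}
\begin{proof}
Take $t=0$, fix $x_0\in\cO$ and use the notation above. We choose $\rho$ and $r_0$ so small that $M$ can be taken constant on $[0,r_0]\times B_7$.

\emph{Step 1: comparison with the free equation.} For $y\in B_1$ put
\[
\Theta(y,s)=[\bar u(s)]_{y,s,4/3}+e^{-\kappa/s}.
\]
We claim that, for small $s$,
\begin{equation}\label{eq:free}
|u(0,y)-P_s\bar u(s)(y)|+s^{1/2}|\nabla u(0,y)-\nabla P_s\bar u(s)(y)|\le Cs^{1/4}\Theta(y,s).
\end{equation}
Let $n(\sigma)=[\bar f(\sigma)]_{y,\sigma,4/3}$, a bounded function of $\sigma\in]0,s[$. By \eqref{eq:ineq} and \eqref{eq:local},
\[
|\bar f|\le M(|u_s|+\|\nabla u_s\|)+Ce^{-\kappa/s}\quad\text{on }[0,s[\times B_3.
\]
We estimate $u_s$ and its gradient by \eqref{eq:smooth}, and use \eqref{eq:exit} outside $B_3$. Minkowski's inequality and the Markov property give
\[
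n(\sigma)\le C(s-\sigma)^{-3/4}\Theta(y,s)+C\int_\sigma^s(r-\sigma)^{-3/4}n(r)\ud r.
\]
So $n^*=\sup_\sigma(s-\sigma)^{3/4}n(\sigma)$ satisfies $n^*\le C\Theta+Cs^{1/4}n^*$. Hence $n^*\le C\Theta$ for small $s$. Inserting this in the definition of $u_s(0)$, and using \eqref{eq:smooth} and \eqref{eq:local}, we obtain \eqref{eq:free}.

\emph{Step 2: a global approximate solution.} Let $r_j=2^{-j}r_0$. For $s\in[r_{j+3},r_{j+2}]$ define
\[
w(s)=\theta(s)u_{r_j}(s)+(1-\theta(s))u_{r_{j+1}}(s),\qquad\theta(s)=s/r_{j+3}-1.
\]
These definitions agree at the endpoints and give a bounded function on $]0,r_2]\times H$. Its gradient is bounded on compact time intervals.

Fix $x\in B_1$. By Lemma \ref{lm:hermite}, $c(s)=c(w(s),s)$ satisfies \eqref{eq:ode}, where the $f_\alpha$ are the coefficients of
\[
\tilde f=\bar f-(u_{r_j}-u_{r_{j+1}})/r_{j+3}.
\]
We have $|\tilde f|\le C/s$ everywhere. Since $r_j\le8s$, \eqref{eq:local} shows that
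\[
|w-u|+\|\nabla w-\nabla u\|+|\tilde f-f|\le Ce^{-\kappa/s}\quad\text{on }B_3.
\]
With \eqref{eq:exit}, \eqref{eq:ineq} and Lemma \ref{lm:hermite} (ii), this gives
\begin{equation}\label{eq:approx}
\begin{gathered}
{}[w(s)-\bar u(s)]_{x,s}\le Ce^{-\kappa/s},\\
[\tilde f(s)]_{x,s}^2\le K_0\big(E_0+s^{-3/2}\sqrt{E_1E_2}\big)+Ce^{-2\kappa/s},
\end{gathered}
\end{equation}
where $K_0$ depends only on $M$. We now fix $\kappa\le\delta(K_0+1)/2$ so that \eqref{eq:free} and \eqref{eq:approx} hold. It does not depend on $x\in B_1$.

\emph{Step 3: an alternative at each $x\in B_1$.}

(a) Suppose that $e^{\kappa/s}[\bar u(s)]_{x,s}$ is bounded along a sequence $s\to0$. Let $|h|^2<\kappa$ and $x+Gh\in B_1$. By \eqref{eq:shift}, $\Theta(x+Gh,s)\to0$ along that sequence. Hence \eqref{eq:free} gives
\begin{equation}\label{eq:flat}
u(0,x+Gh)=0\qquad\text{whenever }|h|^2<\kappa\text{ and }x+Gh\in B_1.
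\end{equation}

(b) Suppose instead that $e^{\kappa/s}[\bar u(s)]_{x,s}\to\infty$. Then $e^{2\kappa/s}E_0\to\infty$, so the last term in \eqref{eq:approx} is eventually less than $E_0$. Lemma \ref{lm:freq} (ii) applies on a small interval, with $K=K_0+1$. It provides $m$ and $\pi\neq0$; let $\Pi$ be the corresponding polynomial. By \eqref{eq:approx}, the asymptotics \eqref{eq:asym} also hold for the coefficients of $\bar u(s)$.

Let $|h|^2\le s$. Expand $P_s\bar u(s)(x+Gh)$ by Lemma \ref{lm:hermite} (i), subtract $\Pi(h)$, and apply \eqref{eq:poly} to each homogeneous part. The degrees $j\le m$ contribute $O(s^{m/2+1/4-\eps})$. The degrees $j>m$ contribute at most
\[
Cs^{m/2-\eps}\sum_{j>m}\frac{1+j}{\sqrt{j!}}\Big(\frac{|h|}{\sqrt s}\Big)^j\le Cs^{-1/2-\eps}|h|^{m+1}.
\]
Also $\Theta(x+Gh,s)=O(s^{m/2-\eps})$, by \eqref{eq:shift}. In view of \eqref{eq:free}, the left-hand side of \eqref{eq:taylor} is
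\[
O\big(s^{m/2+1/4-\eps}+s^{-1/2-\eps}|h|^{m+1}\big),
\]
with constants that now depend on $x$ and $\eps$. For $s=|h|^{(4m+4)/(2m+3)}$ both terms equal $s^{-\eps}|h|^{m+1/(2m+3)}$. Taking $\eps$ small proves \eqref{eq:taylor}.

\emph{Step 4: propagation.} Call $x\in\cO$ \emph{flat} if $u(0,x+Gh)=0$ for all small $h$. By Step 3, \eqref{eq:taylor} holds at every point which is not flat. At a flat point it cannot hold with $\Pi\ne0$, so flat points fall under (a).

Suppose $x$ is flat and let $\mathcal U=\{h:x+Gh\in\cO\}$. This open set is connected. Indeed, two points of $\cO\cap(x+G(H))$ are joined by a polygon in $\cO$, and its other vertices can be moved slightly into the dense set $x+G(H)$.

The set of $h\in\mathcal U$ such that $x+Gh$ is flat is nonempty and open. It is also closed in $\mathcal U$. For if such $h_n$ converge to $h_*\in\mathcal U$, take $x_0=x+Gh_*$. Then \eqref{eq:flat} at the point $x+Gh_n$, with $n$ large, shows that $x_0$ is flat. Thus $u(0,\cdot)$ vanishes on a dense subset of $\cO$, and by continuity on $\cO$.

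Finally, if \eqref{eq:taylor} holds at $x$, choose a unit vector $e$ with $\Pi(e)\ne0$. Then $|\Pi(h)|/|h|^m$ is bounded away from zero on a small cone $\Gamma(e,\eps)$. Decreasing $\eps$, we see that $u(0,\cdot)$ has no zero in $x+G\Gamma(e,\eps)$. So the zero set is sparse.
\end{proof}

In the next statement the Hamiltonian may contain any locally bounded measurable running cost.

\begin{Corollary}\label{cor:HJB}
Let $\cO$ be open and connected. Let $\mathcal H(s,x,q)$ be Borel, and Lipschitz in $q$ on bounded subsets of $U$, locally uniformly in $(s,x)$. Let $v_1,v_2$ be local solutions of $\mathscr L_0v+\mathcal H(s,x,\nabla v)=0$ on $[t,T[\times\cO$.
\begin{itemize}
\item[(i)] Either $v_1(t,\cdot)=v_2(t,\cdot)$ on $\cO$, or they agree only on a sparse set.
\item[(ii)] Either $v_1(t,\cdot)-v_2(t,\cdot)$ is constant on $\cO$, or $\nabla v_1(t,\cdot)$ and $\nabla v_2(t,\cdot)$ agree only on a sparse set.
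\end{itemize}
\end{Corollary}
\begin{proof}
By Lemma \ref{lm:local}, $u=v_1-v_2$ satisfies \eqref{eq:ineq} without the term $|u|$. This gives (i).

Suppose that $u(t,\cdot)$ is not constant and $\nabla u(t,x)=0$. Theorem \ref{th:main}, applied to $u-u(t,x)$, gives \eqref{eq:taylor} with $m\ge1$. Hence $\langle\nabla u(t,x+Gh),h\rangle=m\Pi(h)+o(|h|^m)$, which does not vanish on a suitable cone.
\end{proof}

For global solutions, under the structural condition, vanishing also propagates towards the terminal time.

\begin{Proposition}\label{pr:back}
Let $u$ be bounded and continuous on $[t,r]\times H$, with bounded $G$-gradient. Suppose that $u(s)=P_{r-s}u(r)+\int_s^rP_{\sigma-s}f(\sigma)\ud\sigma$, where $|f|\le M(|u|+|\nabla u|)$ for a constant $M$. If $u(t,\cdot)\equiv0$, then $u(r,\cdot)\equiv0$.
\end{Proposition}
\begin{proof}
Take $t=0$ and fix $x=x_0$. If $u(r,\cdot)\not\equiv0$, then $[u(r)]_{x,r}>0$. Lemmas \ref{lm:hermite} and \ref{lm:freq} (i) give $[u(s)]_{x,s}\ge s^n$ for small $s$. By \eqref{eq:exit} we are in case (b) of Step 3 above. So \eqref{eq:taylor} holds with $\Pi\ne0$, a contradiction.
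\end{proof}

\begin{Remark}
Functions independent of time are allowed, so Theorem \ref{th:main} contains strong unique continuation for stationary equations. Codimension one cannot be improved, even for critical sets: $u(s,x)=e^{2\lambda_1s}x_1^2/\gamma_1^2-\tau_1(s)$ solves $\mathscr L_0u=0$, and its gradient vanishes on a hyperplane.
\end{Remark}

\section{Verification theorem and bang-bang principle}
\label{sec:ver}

Assume Hypothesis \ref{hp:control} and let $v$ be the mild solution of \eqref{eq:HJB}. For $t<T$, the \emph{switching set} $\Sigma_t$ is the set of $x$ such that $\langle\nabla v(t,x),\cdot\rangle$ has more than one minimum point on $\Lambda$.

Fix a Borel map $\varphi\colon U\to\Lambda$ with $\langle q,\varphi(q)\rangle=F(q)$. In case (A), for $q\ne0$, the coordinates of $\varphi(q)$ are the partial derivatives of $F$. In case (B) we take the first minimizing vertex. Finally let
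\[
t_*=\inf\{t\in[0,T]:v(t,\cdot)\text{ is not constant}\}.
\]

\begin{Theorem}\label{th:ver}
Under Hypotheses \ref{hp:AG} and \ref{hp:control} the following statements hold.
\begin{itemize}
\item[(i)] $v=V$, and an optimal control exists for every $(t,x)$.
\item[(ii)] $t_*<T$. If $\Lambda\subseteq H$, then $t_*=0$.
\item[(iii)] For all but countably many $t\in]t_*,T[$, the set $\Sigma_t$ is contained in finitely many sparse sets.
\item[(iv)] An admissible control is optimal at $(t,x)$ if and only if
\begin{equation}\label{eq:feedback}
a(s)=\varphi(\nabla v(s,X(s)))\qquad\ud s\otimes\ud\P\text{-a.e. on }]t\vee t_*,T[\times\Omega.
\end{equation}
On this interval an optimal control takes almost everywhere its values in the extreme points of $\Lambda$. If $t\ge t_*$, the optimal pair $(X,a)$ is unique in law.
\end{itemize}
\end{Theorem}
\begin{proof}
\emph{Step 1: a Dynkin formula.} This is a finite horizon version of the formula in \cite{FG}. Take an admissible control and put $\zeta(s)=b(s,X(s))+a(s)$. For $t\le s<r\le T$ and bounded Borel $\phi$,
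\begin{equation}\label{eq:dyn0}
\E\Big[\phi(X(r))-\int_s^r\langle\nabla P_{r-\sigma}\phi(X(\sigma)),\zeta(\sigma)\rangle\ud\sigma\,\Big|\,\mathscr F_s\Big]=P_{r-s}\phi(X(s)).
\end{equation}
If $\phi$ is a smooth function of finitely many coordinates with bounded derivatives, this is the finite dimensional It\^o formula. By \eqref{eq:smooth}, the identity is stable under bounded pointwise convergence of $\phi$. So it holds in general, by the monotone class theorem. Taking $\phi=1_S$ and using Lemma \ref{lm:sparse}, we get
\begin{equation}\label{eq:avoid}
\P(X(r)\in S)=0\qquad\text{for }r>t\text{ and every sparse set }S.
\end{equation}

Let $w$ be a mild solution with data $(\Phi,\phi)$. Applying \eqref{eq:dyn0} to each term of \eqref{eq:mild}, and then Fubini's theorem, we obtain
\begin{equation}\label{eq:dyn}
\E[\phi(X(r))|\mathscr F_s]=w(s,X(s))+\E\Big[\int_s^r\big(\langle\nabla w,\zeta\rangle-\Phi(\cdot,\cdot,\nabla w)\big)\ud\sigma\,\Big|\,\mathscr F_s\Big],
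\end{equation}
the integrand being evaluated at $(\sigma,X(\sigma))$. In particular
\begin{equation}\label{eq:fund}
J(t,x;a)=v(t,x)+\E\int_t^T\big(\langle\nabla v(s,X(s)),a(s)\rangle-F(\nabla v(s,X(s)))\big)\ud s.
\end{equation}
The integrand is nonnegative, so $v\le V$.

\emph{Step 2: proof of (i).} In case (A), Girsanov's theorem gives a weak solution of the closed loop equation with feedback $\varphi(\nabla v)$. By \eqref{eq:fund} its cost is $v(t,x)$.

In case (B), let $\mathcal A$ be the set of measurable functions from $[t,T]$ to $\Lambda$, with the weak $L^2$ topology. It is compact and metrizable. As $\Lambda$ is finite dimensional and $s\mapsto e^{sA}\beta$ is integrable in $H$ for $\beta\in U^*$, the map
\[
a\mapsto\int_t^\cdot Ge^{(\cdot-s)A}a(s)\ud s
\]
is continuous from $\mathcal A$ to $C([t,T];H)$.

Along partitions $(s_i)$ with mesh tending to zero, define recursively $a_n(s)=\varphi(\nabla v(s_i,X_n(s_i)))$ on $[s_i,s_{i+1}[$. The integrand in \eqref{eq:fund} is then at most
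\[
C\|\nabla v(s,X_n(s))-\nabla v(s_i,X_n(s_i))\|\le C'(T-s)^{-3/4}.
\]
For each sample point the paths $X_n$ lie in a compact set, so the left-hand side tends to zero. Hence $J(t,x;a_n)\to v(t,x)$.

The joint laws of $W$, the stochastic convolution and $a_n$ are tight. Under a limit law, the increments of $W$ are independent of the past of $(W,\int_t^\cdot a)$, so the limit is admissible. By continuity its cost is $v(t,x)$.

\emph{Step 3: proof of (ii).} Since $v$ is continuous and $g$ is not constant, $t_*<T$. If $v(t,\cdot)$ is a constant $k$, uniqueness of mild solutions gives $v=k$ on $[0,t]\times H$. So $v(t,\cdot)$ is nonconstant for every $t>t_*$.

Suppose $\Lambda\subseteq H$ and $v(t,\cdot)\equiv k$. Proposition \ref{pr:back} applies to $v-k$ on $[t,r]$ for every $r<T$. Letting $r\to T$ gives $g\equiv k$, which is excluded. Thus $t_*=0$.

\emph{Step 4: proof of (iii).} In case (A), $\Sigma_t\subseteq\{\nabla v(t,\cdot)=0\}$, and Corollary \ref{cor:HJB} applies with $v_2=0$.

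In case (B), each $x\in\Sigma_t$ satisfies $\langle\nabla v(t,x),\beta\rangle=0$ for some edge direction $\beta$. Fix such a $\beta$. We will realize $\langle\nabla v(t,\cdot),\beta\rangle$ as the value at time $t$ of a function to which Theorem \ref{th:main} applies.

Let $h\in H$ and $r<T$. Since $F$ does not depend on $x$, the function $v^\eps(s,x)=v(s,x+\eps Ge^{sA}h)$ satisfies the same mild equation as $v$, with its own terminal value. So $(v^\eps-v)/\eps$ is a mild solution on $[0,r]$ for
\[
\Phi_\eps(s,x,q)=\eps^{-1}\big(F(\nabla v(s,x)+\eps q)-F(\nabla v(s,x))\big).
\]
By concavity, $\Phi_\eps$ has a pointwise limit $\Phi_0$ as $\eps\downarrow0$. By Lemma \ref{lm:mild}, $\langle\nabla v(s,x),e^{sA}h\rangle$ is a mild solution on $[0,r]$ for $\Phi_0$, and
\begin{equation}\label{eq:psibound}
|\langle\nabla v(s,x),e^{sA}h\rangle|\le C_r|e^{rA}h|,\qquad s\le r,\ x\in H.
\end{equation}

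Apply this to finite sections of the sequence $(e^{\lambda_kt}\beta_k)_k$. Since $e^{(r-t)A}\beta\in H$ when $\mathrm{Re}\,t<r$, the series
\[
\psi_t(s,x)=\sum_ke^{\lambda_k(t-s)}\beta_k\langle\nabla v(s,x),e_k\rangle
\]
converges uniformly on $[0,r]\times H$, locally uniformly in complex $t$ with $\mathrm{Re}\,t<r$. As $r<T$ is arbitrary, we have three consequences.
\begin{itemize}
\item For $s<T$, the function $t\mapsto\psi_t(s,x)$ is analytic on $]-\infty,T[$.
\item For real $t<r<T$, $\psi_t$ is a continuous mild solution on $[0,r]$ for $\Phi_0$, again by Lemma \ref{lm:mild}.
\item $\psi_t(t,\cdot)=\langle\nabla v(t,\cdot),\beta\rangle$ for $0\le t<T$.
\end{itemize}
Let $\mathcal T$ be the set of $t\in]t_*,T[$ with $\psi_t(t,\cdot)\equiv0$. For $t\in]t_*,T[\setminus\mathcal T$, Theorem \ref{th:main} shows that the zero set of $\psi_t(t,\cdot)$ is sparse. It remains to prove that $\mathcal T$ is countable.

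Otherwise $\mathcal T$ has an accumulation point $t'\in]t_*,T[$. Fix $s\in]t_*,t'[$. For $t\in\mathcal T$ with $t>s$, uniqueness of mild solutions gives $\psi_t(s,\cdot)\equiv0$. By analyticity the same holds for all $t<T$. Taking $t<s$, we see that $\nabla v(s,x)$ is orthogonal to $e^{\sigma A}\beta$ for all $\sigma>0$. By (B), $\nabla v(s,\cdot)\equiv0$. Since $G$ has dense range and $v$ is continuous, $v(s,\cdot)$ is constant. This contradicts $s>t_*$.

\emph{Step 5: proof of (iv).} By (i), a control is optimal exactly when the integrand in \eqref{eq:fund} vanishes almost everywhere. For $s<t_*$ this is automatic, since $\nabla v=0$. For almost every $s>t\vee t_*$, (iii) and \eqref{eq:avoid} give $X(s)\notin\Sigma_s$ almost surely. The minimum point is then unique, hence extreme, and the condition is \eqref{eq:feedback}.

Let $t\ge t_*$ and let $(X,a)$ be optimal. Apply \eqref{eq:dyn} with
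\[
\Phi(s,x,q)=\langle q,\,b(s,x)+\varphi(\nabla v(s,x))\rangle.
\]
We get $\E[\phi(X(r))|\mathscr F_s]=w(s,X(s))$, where $w$ does not depend on the chosen optimal pair. This determines the law of $X$, and by \eqref{eq:feedback} that of $(X,a)$.
\end{proof}

\begin{Remark}
The controllability assumption in (B) cannot be dropped. Let $G=I$ and $\Lambda=[-\beta,\beta]$, and suppose that $q\ne0$ is orthogonal to all $e^{sA}\beta$. For $g(x)=\sin\langle q,x\rangle$ every control is optimal.

When $\Lambda\not\subseteq H$ we do not know whether $t_*=0$ for every $g$. It is so for the tracking costs of the next section.
\end{Remark}

\section{An example}
\label{sec:ex}

Consider a rod heated through one end and subject to space-time white noise:
\begin{equation}\label{eq:heat}
\left\{\begin{array}{l}
\partial_sX=\partial^2_{zz}X+\dot W,\qquad z\in]0,\pi[,\\[3pt]
-\partial_zX(s,0)=a(s)\in[-1,1],\qquad\partial_zX(s,\pi)=0.
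\end{array}\right.
\end{equation}
Take $H=L^2(0,\pi)$, $G=I$ and the Neumann Laplacian $A$. Then $\lambda_k=k^2$ for $k\ge0$, and $e_k$ is the normalized function $\cos kz$. Testing against $e_k$ turns \eqref{eq:heat} into \eqref{eq:state}, with $b=0$, $\Lambda=[-\beta,\beta]$ and $\beta_k=e_k(0)$.

Given a target $\bar x\in H$ and a bounded, continuous, strictly increasing function $\chi$, we minimize $\E\,\chi(|X(T)-\bar x|)$.

\begin{Proposition}
For every $(t,x)\in[0,T[\times H$ this problem has an optimal control, which is unique in law. It takes almost everywhere the values $\pm1$, and it is given by
\[
a(s)=-\mathrm{sign}\,\langle DV(s,X(s)),\beta\rangle.
\]
For all but countably many $s$, the set $\{\langle DV(s,\cdot),\beta\rangle=0\}$ lies on countably many Lipschitz hypersurfaces of $H$.
\end{Proposition}
\begin{proof}
The $\beta_k$ are bounded and $\Delta_j$ has rank at most $C2^{j/2}$. So $|\Delta_j\beta|\le C2^{j/4}$ and $\beta\in U^*$. If $q\in H$ is orthogonal to all $e^{sA}\beta$, the Dirichlet series $\sum_kq_k\beta_ke^{-k^2s}$ vanishes identically. As no $\beta_k$ is zero, $q=0$. Thus (B) holds.

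The contribution of the control to $X(T)$ is uniformly bounded and $e^{sA}e_0=e_0$. Therefore $V(t,\theta e_0)\to\sup\chi$ as $\theta\to\infty$, whereas $V(t,x)<\sup\chi$ for every $x$. So $V(t,\cdot)$ is never constant and $t_*=0$. We conclude by Theorem \ref{th:ver} and Lemma \ref{lm:sparse}.
\end{proof}

\begin{Remark}
Two features of the example should be noted.
\begin{itemize}
\item[(i)] The structural condition fails, since $\beta\notin H$. In fact $|\Delta_j\beta|$ is of exact order $2^{j/4}$, so the example uses the endpoint of Theorem \ref{th:main}.
\item[(ii)] The conclusion is due to the noise. Without it, for $x=\bar x=0$, the control $a\equiv0$ is optimal and is not bang-bang.
\end{itemize}
\end{Remark}

\end{document}
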